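# Ballistic Dispersion and the Absence of an Ornstein–Uhlenbeck Limit in Point-Vortex Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a tagged vortex or passive particle in a neutral system of point vortices placed at random in a doubly periodic domain. Weiss, Provenzale and McWilliams found numerical evidence of anomalous dispersion in this system, and left open whether the dispersion eventually becomes Brownian. We prove that it never does. For any number of vortices and any circulations, the particle has a nonzero asymptotic drift with positive probability. Its absolute dispersion is asymptotic to $c\tau^2$ with $0<c<\infty$, unless it is a vortex with an exactly opposite partner. In that case close dipoles make the dispersion infinite.

We then let the number of vortices $N$ grow. The variation of the Lagrangian velocity over a time $\tau$ is of exact order $\sqrt{N\ln(N\tau)}$ throughout the range $N^{-1}\ll\tau\le N^{-1/2}$. Hence the velocity, although asymptotically Gaussian, does not approach an Ornstein–Uhlenbeck process on any time scale. All results follow from the equations of motion, with no closure or mixing assumption.

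PACS: 47.32.Cc, 47.52.+j, 47.27.Qb

## 1. Introduction

Transport by coherent vortices is commonly represented by an eddy diffusivity, or by a stochastic model of the Lagrangian velocity. Point vortices are the simplest deterministic flow against which these descriptions can be tested.

Weiss, Provenzale and McWilliams [1], hereafter WPM, carried out such a test in a periodic domain. Building on Min et al. [2], they showed that the velocity due to $N$ random vortices becomes Gaussian, with width $\sigma_N=\sqrt{N\ln N/2\pi}$. They modeled its evolution as an Ornstein–Uhlenbeck (OU) process with correlation time $T_L\sim1/(N\sqrt{\ln N})$, supplemented by close vortex pairs. Their integrations of 100 vortices suggested that the dispersion eventually exceeds the OU prediction, and they asked whether it becomes Brownian at still longer times.

Chavanis and Sire [3] obtained the same $T_L$ from a decorrelation hypothesis, together with a diffusion coefficient of order $\sqrt{\ln N}$. The older closure of Taylor and McNamara [4] gives a coefficient of order $\sqrt N$. Simulations have shown superdiffusion of tracers in planar vortex flows [5] and algebraic decay of vorticity correlations in the periodic domain [6].

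Rigorous results are fewer. Neutral periodic systems of two or three vortices are integrable [7]. Khanin [8] constructed quasi-periodic motions of hierarchical clusters in the plane, and Ibrahim and Shen [9] recently proved long-time stability of such clusters. To our knowledge, neither the long-time dispersion law of a general system nor the validity of the Lagrangian OU limit has been established. In this work we settle both questions.

Section 2 describes the system. Section 3 concerns the asymptotic drift, and Section 4 gives the resulting dispersion law. Section 5 treats the Lagrangian velocity at large $N$, and Section 6 presents conclusions. The proofs are in the Appendices.

## 2. Point-Vortex Dynamics

Particles $0,1,\dots,N$ move in a periodic square of side $2\pi$ according to

$$\dot x_i=\sum_{j\ne i}\Gamma_jK(x_i-x_j),\qquad K=(-\partial_2G,\ \partial_1G),\qquad \sum_{i=0}^N\Gamma_i=0. \tag{1}$$

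The circulations $\Gamma_1,\dots,\Gamma_N$ are nonzero. Particle $0$ is the tagged particle, and it is a *passive* if $\Gamma_0=0$. The Hamiltonian is

$$H=-\sum_{i<j}\Gamma_i\Gamma_jG(x_i-x_j).$$

We normalize the Green function as in WPM, so that $G(x)-\ln|x|^2$ is even and analytic near the origin.

Distances between particles are measured on the torus. The kernel $K$ is odd and divergence free, has constant curl away from the origin, and satisfies $|\nabla^jK|\le C_j|x|^{-1-j}$. When convenient we regard vectors as complex numbers, with an asterisk for the conjugate. Then

$$K(x)=2i/x^*+O(|x|). \tag{2}$$

The initial positions are independent and uniform. Brackets $\langle\cdots\rangle$ denote the average over them, and $\|\cdot\|_q$ is the corresponding $L^q$ norm. For arbitrary real circulations, almost every initial condition has a global solution without collisions, and the flow preserves the uniform measure [10,11]. The velocity $u(t)=\dot x_0(t)$ is therefore a stationary process. At fixed $N$ it satisfies $\Pr(|u|>\lambda)\le C\lambda^{-2}$.

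The displacement on the unfolded trajectory, the absolute dispersion, and the finite-time diffusion coefficient are

$$\Delta x(\tau)=\int_0^\tau u\,dt,\qquad A^2(\tau)=\langle|\Delta x(\tau)|^2\rangle,\qquad D(\tau)=\frac{A^2(\tau)}{2\tau}.$$

The dispersion is Brownian if $D(\tau)$ has a finite positive limit.

## 3. Long-Time Drift

Since $u$ is integrable, Birkhoff's theorem shows that the drift

$$V=\lim_{\tau\to\infty}\Delta x(\tau)/\tau$$

exists almost surely. For every $\tau>0$, it is the conditional mean of $\Delta x(\tau)/\tau$ given the invariant events. Jensen's inequality then gives

$$A^2(\tau)\ge\langle|V|^2\rangle\,\tau^2. \tag{3}$$

Brownian dispersion would thus require $V=0$ almost surely.

**Theorem 1.** *In every system (1), whether the tagged particle is a vortex or a passive, $V\ne0$ with positive probability. If there are at least three vortices, this remains true when $H$ is conditioned to lie in any given open interval.*

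In particular, $D(\tau)$ grows at least linearly. The proof, in Appendix A, gathers the positive vortices into one small cluster and the negative vortices into another. The clusters persist forever on a set of positive measure, by an adaptation of Khanin's construction [8]. Conservation of momentum fixes their separation, so they travel together as a dipole. An invariant curve surrounds the positive cluster, and the passives inside it travel with the dipole.

WPM also required the initial momentum $\sum\Gamma_ix_i$, evaluated in the basic cell, to vanish. This does not remove the drift. Appendix A shows that drifting orbits have positive measure on that surface whenever each positive vortex carries less than half of the total positive circulation, as in their simulations.

## 4. Properties of Single-Particle Dispersion

Equation (3) is only a lower bound. The velocity has infinite variance, so it is not evident that $A^2$ is finite at all. The answer depends on which groups of particles can propel themselves.

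Call a group *self-propelling* if it contains particle $0$, has at least two members, and has zero total circulation. Let $m$ be the smallest size of such a group. The whole system is self-propelling, so $m$ is well defined. We have $m=2$ exactly when $\Gamma_j=-\Gamma_0$ for some $j\ge1$. For a passive, $m\ge3$.

**Theorem 2.** *(a) For $1\le q<2(m-1)$, the moment $\langle|\Delta x(\tau)|^q\rangle$ is finite for all $\tau$, and*

$$\lim_{\tau\to\infty}\tau^{-q}\langle|\Delta x(\tau)|^q\rangle=\langle|V|^q\rangle\in(0,\infty).$$

*(b) If $m=2$, then $A^2(\tau)=\infty$ for every $\tau>0$, with the possible exception of the integer multiples of a single time $\tau_0>0$.*

Thus $A^2$ is finite at all times if and only if the tagged particle has no exactly opposite partner, and in that case

$$A^2(\tau)\sim\langle|V|^2\rangle\,\tau^2,\qquad \tau\to\infty. \tag{4}$$

Equation (4) holds for every passive, and for vortices with generic circulations. The vortices of the standard model $\Gamma_i=\pm1$ fall under (b).

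Part (a) is proved in Appendix B. It makes quantitative the observation of Marchioro and Pulvirenti [12] that only neutral clusters can travel arbitrarily fast. Part (b) is proved in Appendix C. There we show that a dipole keeps its velocity for a time that does not shrink with its size, although a small dipole crosses the domain many times in that interval. Every octave of dipole sizes then contributes at least a fixed amount to $A^2$.

## 5. The Lagrangian Velocity in Large Systems

An OU process might still describe the velocity on the short time scales that emerge as $N\to\infty$. To examine this possibility we assume

$$|\Gamma_i|\le\Gamma_{\max},\qquad \sum_{i=1}^N\Gamma_i^2=N.$$

Constants in this section depend only on $\Gamma_{\max}$. An overbar denotes the time average over $[0,\tau]$, so that $\bar u=\Delta x(\tau)/\tau$. The window $\tau$ may depend on $N$.

**Theorem 3.** *(a) For all $N\ge2$ and $t\ge0$,*

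$$\langle|u(t)-u(0)|\rangle\le C\sqrt{N\ln(2+Nt)}.$$

*(b) Let $N\to\infty$ and $N\tau\to\infty$, and put $\ell=\ln\min(N\tau,\sqrt N)$. Choose $t$ uniformly in $[0,\tau]$, independently of the configuration. Then*

$$\frac{u(t)-\bar u}{\sqrt{2N\ell/\pi}}$$

*is tight, and each of its limit laws has mean square between $1/25$ and $1$.*

*(c) Let $N\to\infty$ with $\min\{1,\ \ln(2+N\tau)/\ln\sqrt N\}\to\beta$. Then $\bar u/(\sqrt2\,\sigma_N)$ is tight, and each of its limit laws has mean square between $1-\beta$ and $1-\beta/25$.*

The proof is in Appendix D. Its main point is the lower bound in (b), which asserts that the deterministic dynamics really does decorrelate the velocity. We find a function of the configuration whose time derivative is strongly correlated with the complex square of the locally induced velocity. A time derivative averages to zero, so that velocity cannot stay constant.

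**Corollary.** *There is no choice of times $T_N$ for which the finite-dimensional distributions of $u(T_Nt)/\sigma_N$ converge to those of a stationary OU process.*

*Proof.* Suppose they converge, and absorb the OU correlation time into $T_N$. Take $\tau=sT_N$. By Appendix D, $u/\sigma_N$ is bounded in $L^2$ up to an error that vanishes in $L^1$. Its window mean is therefore approximated by the mean over $k$ independent uniform times, with $L^1$ error at most $Ck^{-1/2}+o(1)$.

Hence $\bar u/(\sqrt2\sigma_N)$ converges in law to the corresponding OU average. That average has mean square $2(s-1+e^{-s})/s^2$, which takes every value in $(0,1)$ as $s$ varies. Along a subsequence $\beta$ exists, and it is independent of $s$. But no interval $[1-\beta,1-\beta/25]$ contains $(0,1)$, which contradicts (c). ∎

By (a), the velocity changes during the time $T_L$ by only a fraction $O(1/\sqrt{\ln N})$ of $\sigma_N$. By (c), displacements remain of order $\sigma_N\tau$ up to $\tau=N^{-1/2-\epsilon}$, for any fixed $0<\epsilon<1/2$. At that time

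$$D(\tau)\ge c_\epsilon N^{1/2-\epsilon}\ln N.$$

This exceeds the value $\sqrt{\ln N}$ of Refs. [1,3] by a power of $N$, and is consistent with the scaling of Ref. [4].

## 6. Conclusions

The ensemble-averaged dispersion in a neutral periodic point-vortex system never becomes Brownian. It is exactly ballistic at long times, unless exact dipoles make it infinite. Increasing the number of vortices does not produce an OU process either. The velocity loses its memory logarithmically, over all times between $N^{-1}$ and $N^{-1/2}$, and has no single correlation time.

These are asymptotic statements. The drifting set that we construct may be extremely small, and we do not claim that it causes the excess dispersion seen by WPM. Whether an individual chaotic component is diffusive remains open.

There is also no conflict with their exponential fit at $N=100$. There the measured $T_L=0.09$ is close to $N^{-1/2}$, so the time scales have not yet separated. Finally, the constant $1/25$ is not optimal. We expect the mean square in Theorem 3(b) to equal $1$, but have not proved this.

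## Appendix A: Drifting Clusters

In this appendix we prove Theorem 1. Call a frequency vector $\omega$ Diophantine if $|k\cdot\omega|\ge\alpha|k|^{-\nu}$ for some $\alpha,\nu>0$ and all integer vectors $k\ne0$. Call an invariant torus *regular* if, in analytic canonical coordinates near it,

$$H=e+\omega\cdot I+\tfrac12I\cdot B(\varphi)I+O(|I|^3), \tag{A1}$$

where $\omega$ is Diophantine and the average $B_0$ of $B$ over $\varphi$ is invertible. We use three standard forms of the KAM theorem.

**(K1)** Let $H_\epsilon$ be analytic in $\epsilon$, with $H_0$ of the form (A1). For small $\epsilon$, an exact canonical transformation puts $H_\epsilon$ in the form (A1), with the same $\omega$ and with $I$ replaced by $I-\xi$. The transformation and $e,\xi,B$ are analytic in $\epsilon$, and the transformation is the identity at $\epsilon=0$. This is Kolmogorov's theorem [13], with the translation of the actions displayed separately.

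**(K2)** Given (A1) and $\delta>0$, every analytic Hamiltonian sufficiently close to $H$ on a fixed complex neighborhood has a set of invariant tori of positive measure in $|I|<\delta$. They are graphs over $\varphi$ and carry Diophantine linear flows. Their Diophantine constants, widths of analyticity and analytic bounds can be chosen independently of the perturbation. This follows from the Birkhoff normal form and Ref. [14].

**(K3)** Let $h(J)$ be analytic with $h''\ne0$ on an interval. Consider the forced Hamiltonian $h(J)+f(J,\theta,\varphi)$, where $\dot\varphi=\Omega$ is Diophantine. If $f$ is small enough on a fixed complex neighborhood, there is an invariant graph $J=J(\theta,\varphi)$ in that interval. The threshold depends on $\Omega$ only through its dimension and Diophantine constants. This is Theorem A of Ref. [14], with $\Omega$ and $h'(J)$ as parameters. The forcing frequencies are not shifted, because the equation for $\varphi$ is unperturbed.

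**One cluster.** We first show that the internal motion of any $n\ge2$ positive vortices in the plane has a regular torus. Let $c_k$ be the center of vorticity of the first $k$ vortices. In the Jacobi variables $w_k=x_{k+1}-c_k$, the symplectic form is a sum of area forms with positive weights $\mu_k$. The Hamiltonian is

$$H_n=-\sum_{i<j\le n}\Gamma_i\Gamma_j\ln|x_i-x_j|^2.$$

For $n=2$ this is, up to a constant, a nonzero multiple of the logarithm of the action. Every orbit is then a regular torus.

Suppose that $H_n$ has a regular torus, and add one vortex. The variables

$$L=\tfrac12\sum_{k\le n}\mu_k|w_k|^2,\qquad \vartheta=\arg w_n,\qquad w_k'=e^{-i\vartheta}w_k\quad(k<n)$$

are canonical. For large $L$, up to a constant,

$$H_{n+1}=H_n(w')-a\ln L+f(w',L^{-1/2}),\qquad a=\Gamma_{n+1}\sum_{i\le n}\Gamma_i>0,$$

where $f$ is analytic and $f(w',0)=0$.

Apply (K1) to $H_n+f$ with $\epsilon=L^{-1/2}$. Because the transformations are exact, they extend to a canonical transformation of all the variables, which fixes $L$ and shifts $\vartheta$ by a single-valued function. We obtain

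$$H_{n+1}=E(L)+\omega\cdot I+\tfrac12(I-\xi)\cdot B(I-\xi)+O(|I-\xi|^3),$$

where $E(L)=-a\ln L+e(L)-\omega\cdot\xi(L)$.

The torus $L=L_0$, $I=\xi(L_0)$ is invariant, with frequencies $(\omega,E'(L_0))$. Its averaged quadratic form is

$$E''\,\delta L^2+(\delta I-\xi'\delta L)\cdot B_0(\delta I-\xi'\delta L),$$

which has determinant $E''\det B_0$. For large $L$ we have $E''=aL^{-2}+O(L^{-5/2})\ne0$. The form is therefore nondegenerate, and the frequencies are Diophantine for almost every large $L_0$. This completes the induction. Negative clusters are obtained by reversing time.

**Two clusters.** Let $\gamma$ be the total positive circulation in (1). Let $c_\pm$ be the centers of vorticity of the positive and negative vortices, using unfolded positions. Their separation $d=c_+-c_-$ is conserved, since $\gamma d=\sum\Gamma_ix_i$.

Choose a regular torus for each of the two planar Hamiltonians $H_\pm$. A cluster consisting of one vortex has no internal variables and needs no torus. Dilating a cluster by $\lambda$ preserves regularity and multiplies its frequencies by $\lambda^{-2}$. For almost every $\lambda$ the combined frequency vector is Diophantine, by the Borel–Cantelli lemma. We may therefore assume that the product torus is regular.

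Fix a small $d_0$ such that $|K(d)|\ge1/|d|$ for $0<|d|\le d_0$. Write

$$x_i=c_\pm+\epsilon z_i,\qquad \epsilon=\eta|d|,$$

where $\eta$ is small and the $z_i$ lie near the product torus. Let $M$ be the sum of $\Gamma_i\Gamma_j$ over same-sign pairs. Up to a fixed constant,

$$H=\gamma^2G(d)-2M\ln\epsilon+H_+(z)+H_-(z)+O(\eta). \tag{A2}$$

The error is uniform in $d$ and on a fixed complex neighborhood of the torus.

In the time $t/\epsilon^2$, the internal variables obey the Hamiltonian $H_++H_-+O(\eta)$, with $d$ as a parameter. By (K2), for small $\eta$ and every such $d$, a set of internal states of positive measure stays near the product torus forever. On these orbits

$$\dot c_+=\dot c_-=-\gamma K(d)+O(\eta/|d|)$$

at all times. Every vortex therefore has the same nonzero drift. Integrating over $c_+$ and $d$ gives a set of positive probability.

**Passives.** Fix one of these orbits, with internal frequencies $\Omega/\epsilon^2$. Put

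$$y=\frac{x_0-c_+}{\sqrt\eta\,|d|},$$

and use the time $t/(\eta|d|^2)$. On a complex neighborhood of the annulus $1\le|y|\le2$, the passive has the Hamiltonian

$$\gamma\ln|y|^2+O(\sqrt\eta).$$

The error accounts for the size of the positive cluster, the field of the negative cluster, and the motion of the frame. It is analytic and quasi-periodic, with frequencies $\Omega/\eta$. These satisfy the same Diophantine inequality as $\Omega$.

By (K3), with $J=|y|^2/2$, the annulus contains an invariant curve when $\eta$ is small. A passive starting in $|y|<1$ cannot cross it, and so shares the drift of the vortices.

**Prescribed energy.** With at least three vortices, $M>0$. Since $2\gamma^2-2M=\sum\Gamma_i^2$, the first two terms of (A2) equal

$$\Big(\sum\Gamma_i^2\Big)\ln|d|-2M\ln\eta+O(1).$$

They depend continuously on $d$ and tend to $-\infty$ as $d\to0$. At $|d|=d_0$ they are arbitrarily large when $\eta$ is small. The remaining terms vary as little as we please when $\eta$ and the $\delta$ of (K2) are small. An open set of separations $d$ therefore places $H$ in any prescribed interval. This proves Theorem 1. ∎

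**Zero momentum.** Suppose that every positive circulation is less than $\gamma/2$. The construction above works for any fixed $d$ with $K(d)\ne0$. After a rotation if necessary, the unperturbed torus has a point at which one vortex $i$ is strictly leftmost in the positive cluster. Take $d=(-s,0)$, with $s=2\pi\Gamma_i/\gamma\in(0,\pi)$. The series for $K$ in Ref. [1] gives

$$|K(d)|=\sum_{n\in\mathbb Z}\frac{\sin s}{\cosh2\pi n-\cos s}>0.$$

For small $\delta$, every torus of (K2) meets the open set on which vortex $i$ is leftmost. Each orbit is dense in its torus, so this open set contains a positive measure of drifting states. For each of them, an open set of translations puts the edge of the cell between vortex $i$ and the rest of its cluster. The momentum evaluated in the cell is then $\gamma d+(2\pi\Gamma_i,0)=0$, as claimed in Section 3.

## Appendix B: Moments of the Displacement

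In this appendix we prove Theorem 2(a). Constants may depend on $N$ and on the circulations. Let $r(t)>0$ be the radius of the smallest disk centered at $x_0(t)$ that contains a self-propelling group.

We use the symmetrization of Delort and Schochet [15]. For any smooth periodic function $\phi$,

$$\Big|\frac d{dt}\sum_i\Gamma_i\phi(x_i)\Big|=\Big|\sum_{i<j}\Gamma_i\Gamma_j[\nabla\phi(x_i)-\nabla\phi(x_j)]\cdot K(x_i-x_j)\Big|\le C\sup|\nabla^2\phi|. \tag{B1}$$

**Lemma.** *There are constants $c,C>0$ such that, if $\rho\le1$ and $r(t)>\rho$, at least one of the following holds:*

*(i) $|u(t)|\le C/\rho$;*

*(ii) whenever $|t'-t|\le c\rho^2$, the point $x_0(t)$ is within $\rho$ of one of the points $x_j(t')$, $0\le j\le N$.*

*Proof.* One of the $N+1$ annuli

$$2^{-l-1}\rho<|x-x_0(t)|\le2^{-l}\rho,\qquad 0\le l\le N,$$

is empty at time $t$. If it encloses only particle $0$, then (i) holds.

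Otherwise it encloses a group that is not self-propelling. The total circulation of this group is bounded away from zero, since there are finitely many groups. Take a fixed function $\phi$ equal to $1$ inside the annulus and $0$ outside it, with $|\nabla^2\phi|\le C\rho^{-2}$. By (B1), $\sum\Gamma_j\phi(x_j(t'))\ne0$ for $|t'-t|\le c\rho^2$. This gives (ii). ∎

Define $\rho_k$ by $c\rho_k^2=2^{-k}$, and choose $k_0\ge0$ so that $(N+1)\sum_{k\ge k_0}\rho_k\le1$. Divide $(0,1]$ into dyadic intervals of length $2^{-k}$. Call such an interval *active* if $k=k_0$, or if $r\le\rho_{k-1}$ somewhere in it. Let $n_k$ be the number of active intervals of generation $k$.

Fix one Cartesian component of $\pm\Delta x(t)$, and let $X$ be its maximum over $[0,1]$. For each level $\xi\in(0,X)$, let $t(\xi)$ be the first time that level is reached. Take the least $k\ge k_0$ with $\rho_k<r(t(\xi))$, and assign $\xi$ to the interval $I$ of generation $k$ that contains $t(\xi)$. This interval is active.

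We now bound the measure of the levels assigned to $I$. Those reached under alternative (i) have measure at most $C|I|/\rho_k\le C\rho_k$.

For the others, apply (ii) with $t'$ an endpoint of $I$. Modulo $2\pi$, these levels lie in $N+1$ intervals of length $2\rho_k$. All the levels first reached during $I$ form an interval, of length $X_I$ say. The levels in question thus have measure at most

$$2(N+1)\rho_k\,(1+X_I/2\pi).$$

In each generation $\sum_IX_I=X$. Summing over the active intervals gives $X\le C\sum_kn_k\rho_k+X/\pi$, and hence

$$\sup_{t\le1}|\Delta x(t)|\le C\sum_{k\ge k_0}n_k\rho_k. \tag{B2}$$

It remains to estimate $n_k$ for $k>k_0$. Put $\rho=\rho_{k-1}$ and consider a self-propelling group with $s\ge m$ members. Let $\chi$ be a product of smooth cutoffs, equal to $1$ when all members are within $\rho$ of $x_0$, and equal to $0$ when any is farther than $2\rho$. Integrating the bound $|K|\le C/|x|$ over the independent positions gives

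$$\langle\chi\rangle\le C\rho^{2(s-1)},\qquad \langle|\dot\chi|\rangle\le C\rho^{2(s-1)-2}.$$

By stationarity, the probability that $\chi$ reaches $1$ during a time $2^{-k}$ is at most

$$\langle\chi\rangle+2^{-k}\langle|\dot\chi|\rangle\le C\,2^{-k(m-1)}.$$

Summing over the groups and using Minkowski's inequality, we find

$$\|n_k\rho_k\|_q\le C\,2^{k/2}\,2^{-k(m-1)/q}.$$

The series (B2) therefore converges in $L^q$ for every $q<2(m-1)$.

By stationarity, $\Delta x(\tau)/\tau$ is bounded in each of these spaces for $\tau\ge1$. Its almost sure convergence to $V$ is thus also convergence in $L^q$. Theorem 1 shows that the limit is not zero. ∎

## Appendix C: Close Dipoles

In this appendix we prove Theorem 2(b). Suppose that $\Gamma_1=-\Gamma_0$. Let $p=x_0-x_1$ be the separation of the pair, taken in $(-\pi,\pi]^2$, and put

$$v=-\frac{2i\Gamma_0}{p^*},\qquad f(x,t)=\Big(\sum_{j\ge2}\Gamma_jK(x-x_j)\Big)^*.$$

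By (2), $u=v+f(x_0)^*+O(|p|)$. The remaining vortices have zero total circulation, so their velocity field is irrotational and $f$ is holomorphic away from them.

Now let $r$ be the distance from $x_0$ to the nearest of these vortices, capped at $1$. When $r\ge2|p|$,

$$\dot p^*=f(x_0)-f(x_1)=f'(x_0)\,p+O(|p|^2r^{-3}).$$

It follows that

$$\dot v=-\frac p{p^*}f'(x_0)\,v+O(r^{-3}),\qquad \frac d{dt}f(x_0,t)=f'(x_0)\,v+O\Big(r^{-3}+r^{-2}\sum_{j\ge2}|\dot x_j|\Big).$$

The leading terms cancel in the corrected velocity $\tilde v=v+(p/p^*)f(x_0)$. Since $p/p^*$ changes at a rate $O(r^{-2})$, we obtain

$$|\dot{\tilde v}|\le C\Big(r^{-3}+r^{-2}\sum_{j\ge2}|\dot x_j|\Big). \tag{C1}$$

Choose smooth cutoffs $\chi$ and $\zeta$ with values in $[0,1]$. Let $\chi(z)$ equal $1$ for $|z-1|\le1/8$ and $0$ for $|z-1|\ge1/4$. Let $\zeta$ equal $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For a large speed $U$, define

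$$F=\chi(\tilde v/U)\prod_{j\ge2}\zeta\big(U|x_j-x_0|/\Lambda\big).$$

Fix $\Lambda$ so large that, on the support of $F$, we have $|f(x_0)|\le U/16$ and $r\ge2|p|$. On that support $|v/U-1|\le5/16$ and $\operatorname{Re}u\ge U/2$. Also, $F=1$ when $|v/U-1|\le1/16$ and $r\ge2\Lambda/U$. Therefore

$$\Pr(F\ne0)\le CU^{-2},\qquad \langle F\operatorname{Re}u\rangle\ge c/U. \tag{C2}$$

We next show that $\langle|\dot F|\rangle\le CU^{-2}$. The condition $|p|\le C/U$ has probability $O(U^{-2})$, so it suffices to bound the average over $x_2,\dots,x_N$ by a constant. On the support of $F$, for $j\ge2$,

$$|\dot x_j|\le C/r+C\sum_{k\ge2,\ k\ne j}|x_j-x_k|^{-1}.$$

The right side of (C1), integrated over $r\ge\Lambda/U$, is thus $O(U)$. The derivative of $\chi(\tilde v/U)$ therefore contributes $O(1)$. The derivative of a factor $\zeta$ has mean size $O(U^2)$ on a set of probability $O(U^{-2})$, and also contributes $O(1)$.

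Write $F_t$ for the value of $F$ at time $t$. We have shown that $\langle|F_t-F_0|\rangle\le CtU^{-2}$, and clearly $|F_t-F_0|\le1$. Splitting at $|u|=\lambda=U/\sqrt t$ and using the tail bound of Section 2 gives

$$\langle|F_t-F_0|\,|u(t)|\rangle\le C\lambda tU^{-2}+C/\lambda\le C\sqrt t/U.$$

Together with (C2) and stationarity, this yields

$$\langle F_0\operatorname{Re}\Delta x(\tau)\rangle\ge(c-C\sqrt\tau)\,\tau/U.$$

By the Cauchy–Schwarz inequality, there are $\tau_1,c'>0$, independent of $U$, such that

$$\langle|\Delta x(\tau)|^2\,\mathbf 1_{F_0\ne0}\rangle\ge c'\tau^2,\qquad 0<\tau\le\tau_1.$$

For $U=2^k$ the events $F_0\ne0$ are disjoint. Summing over large $k$ shows that $A^2(\tau)=\infty$ on $(0,\tau_1]$.

Finally, stationarity and the triangle inequality imply that the real $\tau$ with $A^2(\tau)<\infty$ form an additive group. This group omits $(0,\tau_1]$, so it is either $\{0\}$ or $\tau_0\mathbb Z$. ∎

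## Appendix D: Decorrelation of the Lagrangian Velocity

In this appendix we prove Theorem 3. At each time the relative positions $y_i=x_0-x_i$, $1\le i\le N$, are independent and uniform. They obey

$$\dot y_i=(\Gamma_0+\Gamma_i)K(y_i)+\sum_{j\ge1,\ j\ne i}\Gamma_j\,[K(y_j)+K(y_i-y_j)]. \tag{D1}$$

Put $\rho=N^{-1/2}$, and define

$$S[\phi]=\sum_i\Gamma_i\phi(y_i),\qquad Q[h]=\sum_{i\ne j}\Gamma_i\Gamma_jh(y_i,y_j).$$

Thus $u=S[K]$. Let $h_s$ be the symmetric part of $h$. Then

$$\|S[\phi]\|_2\le C\sqrt N\,\|\phi\|_2,\qquad \|Q[h]\|_2\le CN\,\|h_s\|_2. \tag{D2}$$

To see this, decompose $h_s$ into a constant, centered functions of one variable, and a part centered in both variables. Then use independence and $\sum_{i\ge1}\Gamma_i=-\Gamma_0$. Similar estimates appear in Ref. [11].

The vortices within distance $\rho$ contribute only $O(\sqrt N)$ to $u$ in $L^1$. By (D2), those in an annulus $a_1<|y|<a_2$ contribute $O(\sqrt{N\lambda})$ in $L^2$, where $\lambda=1+\ln(a_2/a_1)$.

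**Lemma.** *Let $\phi$ be smooth and vanish outside $a_1\le|y|\le a_2$, where $a_1\ge\rho$. Suppose that $|\nabla^j\phi|\le C|y|^{-j}$ for $j\le2$. Then, in $L^1$,*

$$\frac d{dt}S[\phi]=Q\big[\nabla\phi(y)\cdot K(z)\,\mathbf 1_{\rho<|z|<|y|}\big]+O(N\sqrt\lambda). \tag{D3}$$

*Proof.* By (D1), the error consists of three terms.

The first is $\sum_i\Gamma_i(\Gamma_0+\Gamma_i)(K\cdot\nabla\phi)(y_i)$. It has zero mean, because $K$ is divergence free. Its variance is at most $CN/a_1^2\le CN^2$.

The second is $Q[\nabla\phi(y)\cdot K(z)\mathbf 1_{|z|\le\rho}]$. Summing first over $i$ at fixed $j$ bounds its $L^1$ norm by $CN\rho\sqrt{N\lambda}=CN\sqrt\lambda$.

The third is $Q[h]$, with

$$h(y,z)=\nabla\phi(y)\cdot\big[K(y-z)+K(z)\mathbf 1_{|z|>|y|}\big].$$

For $|y|<|z|$,

$$2h_s=\nabla\phi(y)\cdot[K(z)-K(z-y)]+\nabla\phi(z)\cdot K(z-y).$$

If $|z|>2|y|$, both terms are $O(|z|^{-2})$. If $|z|\le2|y|$, their sum obeys the same bound, because $|\nabla\phi(y)-\nabla\phi(z)|\le C|y-z|/|z|^2$. Moreover, $h_s$ vanishes unless $|z|\ge a_1$ and $|y|\le a_2$. Hence

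$$\|h_s\|_2^2\le C\int_{|z|\ge a_1}\frac{\min(|z|,a_2)^2}{|z|^4}\,dz\le C\lambda,$$

and (D2) completes the proof. ∎

**Distant vortices.** For $\rho\le a\le1$, let $K_a$ be $K$ multiplied by a smooth cutoff that vanishes for $|y|\le a$ and equals $1$ for $|y|\ge2a$. A dyadic partition gives $K_a=\sum_{k\ge0}(2^ka)^{-1}\phi_k$. The components of $\phi_k$ are supported where $|y|$ is comparable to $2^ka$, and satisfy the lemma with $\lambda=O(1)$. Summing (D3) and using (D2), we obtain

$$\Big\|\frac d{dt}S[K_a]\Big\|_1\le\frac{CN}a\sqrt{1+\ln(a/\rho)}. \tag{D4}$$

We also have $\|u-S[K_a]\|_1\le C\sqrt{N(1+\ln(a/\rho))}$. For $t\le N^{-1/2}$, the choice $a=\max(\rho,\sqrt N\,t)$ proves part (a). For larger $t$, part (a) follows from $\|u\|_1\le C\sqrt{N\ln N}$.

**Reduction of part (b).** From now on, averages and norms include the uniform time $t\in[0,\tau]$. Let

$$R=\rho e^\ell=\min(\sqrt N\,\tau,1),\qquad \kappa=\ell/2\pi.$$

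With $\theta$ the polar angle of $y$, define

$$k_n(y)=\frac{e^{in\theta}}{|y|}\,\mathbf 1_{\rho<|y|<R},\qquad b=\frac{S[k_1]}{\sqrt{N\kappa}}.$$

Then $\|k_n\|_2^2=\kappa$, $\langle|b|^2\rangle=1$ and $\langle b^2\rangle=0$. The summands of $b$ are independent, centered, and bounded by $C/\sqrt\ell$. By Lindeberg's theorem, $b$ tends to a standard complex Gaussian. All its moments are bounded, so they converge as well.

If $R\ell\le1$, take $a=R\ell$. By (2),

$$u=2iS[k_1]+S[K_a]+O(\sqrt{N\ln\ell})$$

in $L^1$. By (D4), $S[K_a]$ changes by only $O(\sqrt{N/\ell})$ in $L^1$ during the window. If $R\ell>1$, the same decomposition holds with $S[K_a]$ omitted. In both cases

$$\frac{u(t)-\bar u}{\sqrt{2N\ell/\pi}}=i\,(b(t)-\bar b)+o(1)\quad\text{in }L^1. \tag{D5}$$

Since $\|b-\bar b\|_2^2=1-\|\bar b\|_2^2\le1$, this gives tightness and the upper bound. Fourth moments are bounded, so it remains to prove that $\liminf\|b-\bar b\|_2\ge1/5$.

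**A time derivative correlated with $b^2$.** Apply the lemma to the complex-valued function

$$\phi(y)=\frac{e^{2i\theta}}{2i}\,\zeta(|y|),$$

where $\zeta$ is a smooth cutoff supported in $[\rho,R]$ and equal to $1$ on $[2\rho,R/2]$. Let $\theta'$ be the polar angle of $z$. Where $\zeta=1$, the leading part of $\nabla\phi(y)\cdot K(z)$ is

$$\frac{2e^{2i\theta}\cos(\theta-\theta')}{|y||z|}=k_1(y)k_1(z)+k_3(y)k_{-1}(z).$$

The edges of the cutoff and the regular part of $K$ change the kernel in (D3) by $O(\sqrt\ell)$ in $L^2$. Therefore

$$\frac1{N\kappa}\frac d{dt}S[\phi]=J+O(\ell^{-1/2})\quad\text{in }L^1, \tag{D6}$$

where $J=J_1+J_2$ and

$$J_1=\frac{Q[k_1(y)k_1(z)\mathbf 1_{|z|<|y|}]}{N\kappa},\qquad J_2=\frac{Q[k_3(y)k_{-1}(z)\mathbf 1_{|z|<|y|}]}{N\kappa}.$$

Both kernels are centered in each variable and have squared norm $\kappa^2/2$. They are orthogonal to each other by angular integration, and to the transposed kernels by disjointness of supports. Hence

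$$\|J_1\|_2^2\to\tfrac12,\qquad \|J_2\|_2^2\to\tfrac12,\qquad \langle J_1J_2^*\rangle=0.$$

Furthermore, $b^2-2J_1=(N\kappa)^{-1}\sum\Gamma_i^2k_1(y_i)^2$ has $L^2$ norm $O(1/\ell)$. It follows that

$$\|J\|_2\to1,\qquad \langle b^2J^*\rangle\to1. \tag{D7}$$

On the other hand, $\|S[\phi]\|_2\le C\sqrt N\,R\le CN\tau$. Averaging (D6) over the window thus gives $\|\bar J\|_1\to0$. Since $\bar J$ is bounded in $L^2$, it also tends to zero in $L^{4/3}$.

**The lower bound.** Let $g(z)=z^2\min(1,2/|z|)$. This function has Lipschitz constant $4$ and satisfies $|g(z)|\le2|z|$. The variable $g(\bar b)$ does not depend on $t$ and is bounded in $L^4$. Therefore

$$\langle g(\bar b)\,J(t)^*\rangle=\langle g(\bar b)\,\bar J^{\,*}\rangle\to0.$$

Combining this with (D7) and the Cauchy–Schwarz inequality gives

$$1-o(1)\le\|b^2-g(\bar b)\|_2\le\|b^2-g(b)\|_2+4\,\|b-\bar b\|_2.$$

Now $|z^2-g(z)|\le\max(|z|^2-4,0)$, and $|b|^2$ tends to an exponential variable of mean $1$. Thus

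$$\limsup\|b^2-g(b)\|_2\le\sqrt2\,e^{-2}<1/5.$$

Hence $\liminf\|b-\bar b\|_2\ge1/5$, which proves part (b).

**Part (c).** Let $Z$ be the variable $ib$ constructed with $R=1$. Then $u/(\sqrt2\sigma_N)=Z+o(1)$ in $L^1$, the moments of $Z$ are bounded, and

$$\|\bar Z\|_2^2=1-\|Z-\bar Z\|_2^2.$$

If $\beta=0$, part (a) shows that $Z-\bar Z\to0$ in $L^1$. If $\beta>0$, Equation (D5) gives

$$Z-\bar Z=i\sqrt\beta\,(b-\bar b)+o(1)\quad\text{in }L^1.$$

The moment bounds upgrade both statements to $L^2$. Part (c) now follows from the bounds on $\|b-\bar b\|_2$. ∎
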